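\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rep}{rep}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfC}{\mathbf{C}}
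\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Linear independence of generic characters]{Linear independence of generic cluster characters without the full rank hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nonzero generic cluster characters of a Jacobi-finite quiver with potential are linearly independent, whatever the exchange matrix and the coefficients. For an arbitrary quiver with potential, the same holds for the characters of all rigid objects, reachable or not. The main step is to show that the leading coefficient of such a character divides the whole character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fomin and Zelevinsky conjectured that cluster monomials are linearly independent. For skew-symmetric exchange matrices, this was first proved under a full rank hypothesis. Cerulli Irelli, Keller, Labardini-Fragoso and Plamondon \cite{CKLP} removed the hypothesis by studying the cluster characters of reachable rigid objects. The conjecture has since been settled for skew-symmetrizable matrices \cite{GHKK} and for totally sign-skew-symmetric ones \cite{Cao}. Polynomial theta functions are also known to stay independent when the coefficients are specialized \cite{CMMM}.

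On the categorical side, cluster monomials belong to the larger family of \emph{generic characters} \cite{Dupont,GLS,Pla}, and for this family a hypothesis on the matrix has remained. Independence is known when the matrix has full rank \cite{Pla}, and when its kernel contains no nonzero vector with non-negative entries \cite{CLS,GLFS}. In the presence of a reddening sequence, it is obtained by combining \cite{Qin} with \cite{CMMM}; see \cite[Theorem D]{Fei26}.

In this paper, we make no assumption on the matrix. We prove that \emph{for every Jacobi-finite quiver with potential, and for coefficients in any integral domain, the nonzero generic characters are linearly independent} (Corollary~\ref{cor:finite}). For an arbitrary quiver with potential, we prove the same for the characters of all rigid objects (Corollary~\ref{cor:rigid}); this contains the independence theorem of \cite{CKLP}. The potential may be degenerate, and loops and $2$-cycles are allowed. The word ``nonzero'' cannot be omitted (Example~\ref{ex:markov}).

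Two things go wrong when the rank drops. First, the usual leading term is lost. We use an arbitrary monomial order instead, and show that different characters have different expected leading exponents (Theorem~\ref{thm:injective}), as happens for theta functions in \cite{CMMM}. Second, the coefficient of the expected leading monomial is a sum of Euler characteristics, and it may vanish. Our main result (Theorem~\ref{thm:factor}) is that this coefficient divides the entire character. After dividing by it, one gets a family which is independent over every commutative ring.

The first step is a Chern class argument in the spirit of Mukai's, as used in \cite{KLS}. The second rests on the cohomological wall-crossing and integrality theorems of Davison and Meinhardt \cite{DM}. Its induction follows a broken line backwards, an idea taken from \cite{GHKK,DMan}, in the setting of stability scattering diagrams \cite{Bri}. The factor we split off comes from the central walls of these diagrams, which are studied in \cite{CMQ}. Vanishing cycles on framed quiver moduli were applied to cluster algebras in \cite{Efi}.

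Two questions are left open. We do not know whether a generic character can be zero when all coefficients equal $1$. For Jacobi-infinite potentials, we treat all generic characters only when the cluster algebra has no non-negative grading (Corollary~\ref{cor:grading}).

\section{Recollections}

\subsection{Generic characters}\label{ss:generic}
Let $Q$ be a finite quiver with vertices $1,\dots,n$. Let $W$ be a potential on $Q$ over $\bC$, a possibly infinite combination of cycles of length at least $2$. Let $\Lambda$ be the completed Jacobian algebra and $\mathfrak m$ its arrow ideal. A \emph{module} is a finite-dimensional nilpotent representation of $Q$ killed by the cyclic derivatives of $W$. Put
\[
b_{ij}=\#\{j\to i\}-\#\{i\to j\},\qquad B=(b_{ij}).
\]
A vector $d$ is \emph{central} if $Bd=0$. We write $|d|=\sum d_i$, $|N|=\dim N$, $\theta\cdot N=\theta\cdot\dimv N$ and $\one=(1,\dots,1)$. The dimensions of $\Hom$ and $\Ext^1$ are denoted by $\hom$ and $\ext^1$.

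For $p\geq1$, let $I_i$ be the injective $\Lambda/\mathfrak m^p$-module with $\Hom(N,I_i)=N_i^*$. For $g\in\bZ^n$, put
\[
I^{\pm}=\bigoplus_i I_i^{\max(\pm g_i,0)},\qquad U_g=\Hom(I^-,I^+),\qquad M_f=\ker f\quad(f\in U_g).
\]
We call $g$ \emph{finite} if $|M_f|<p$ for some $p$ and some $f$. This is an open condition on $f$. Restriction from level $p+1$ to level $p$ is surjective and does not change such kernels, so we may enlarge $p$ at will. We always take $p$ larger than the dimensions of the modules and extensions under consideration. If $(Q,W)$ is Jacobi-finite, every $g$ is finite.

\begin{definition}
Let $g$ be finite and $f\in U_g$ general. Put
\[
F_g=\sum_e\chi(\Gr_e(M_f))\,y^e\in\bZ[y_1,\dots,y_n].
\]
Let $\Bbbk$ be a nonzero commutative ring with chosen units $y_1,\dots,y_n$. The \emph{generic character} of $g$ is
\[
X_g=x^gF_g(\hat y)\in\Bbbk[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad \hat y^{\,e}=y^ex^{Be}.
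\]
We call $g$ \emph{rigid} if the general kernels $M_f$ are pairwise isomorphic.
\end{definition}

These are the generic characters of \cite{Pla}, and the generic Caldero--Chapoton functions of \cite{CLS,GLFS}. A decorated representation with vanishing $E$-invariant has a presentation with open orbit, so its $g$-vector is rigid and its character is $X_g$ \cite{DF,Pla}.

Suppose that $Q$ has no loops or $2$-cycles and that $W$ is non-degenerate. For a semifield $\bP$, the ring $\Bbbk=\bZ\bP$ is a domain. By \cite{DWZ} and the separation formula \cite{FZ}, each cluster monomial with coefficients in $\bP$ equals $X_g/F_g|_{\bP}(y)$ for some rigid $g$.

We shall use the Calabi--Yau duality in the following form; see \cite{KY}. For modules $T$ and $N$, there is a bifunctorial complex $C(T,N)$, in degrees $0$ to $3$, with terms
\[
\bigoplus_i\Hom(T_i,N_i)\to\bigoplus_{i\to j}\Hom(T_i,N_j)\to\bigoplus_{i\to j}\Hom(T_j,N_i)\to\bigoplus_i\Hom(T_i,N_i).
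\]
Its cohomology in degrees $0$ and $1$ is $\Hom(T,N)$ and $\Ext^1(T,N)$. The trace identifies its dual with $C(N,T)[3]$.

\subsection{Semistable modules}
Let $\theta\in\bR^n$. A module $N$ is \emph{$\theta$-semistable} if $\theta\cdot N=0$ and $\theta\cdot L\le0$ for all submodules $L$. These modules form an abelian category $\cW_\theta$, whose simple objects are the \emph{stable} modules \cite{King}.

The submodules of a module $M$ on which $\theta$ is maximal are closed under sums and intersections; see \cite{BKT}. Let $T_\theta$ be the largest and $T_\theta^\circ$ the smallest. Then
\[
M^\theta=T_\theta/T_\theta^\circ
\]
is semistable, and the maximizing submodules correspond to its subobjects in $\cW_\theta$. Nonzero submodules of $M/T_\theta$ have $\theta<0$. Nonzero quotients of $T^\circ_\theta$ have $\theta>0$. Quotients of maximizing submodules have $\theta\ge0$. Hence, for $N\in\cW_\theta$,
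\[
\Hom(N,M/T_\theta)=0,\qquad \Hom(T_\theta,N)=\Hom(M^\theta,N).
\]

The set of dimension vectors of submodules of $M_f$ is constant for general $f$. As $T_\theta$ and $T_\theta^\circ$ are the only submodules with their dimension vectors, they form algebraic families over a dense open subset of $U_g$. We put
\[
\ell_\theta(g)=g+B\,\dimv T_\theta(M_f)\qquad(f\text{ general}).
\]

\subsection{Cohomological Donaldson--Thomas theory}\label{ss:DT}
Let $\mu_\infty$ be the group of complex roots of unity and $R=\bZ[\mu_\infty]((z^{-1}))$. A graded vector space $H$, with a finite order automorphism of each $H^i$, has the class $[H]=\sum\dim H^i_\zeta\,[\zeta]z^i$, where $H^i_\zeta$ is the $\zeta$-eigenspace. We call an element of $R$ \emph{positive} if its integer coefficients are non-negative. Put $q^{1/2}=[-1]z$. On Laurent polynomials, define a ring homomorphism $\epsilon$ to $\bC$ by $z\mapsto-1$ and $[\zeta]\mapsto\zeta$. Thus $\epsilon(q^{1/2})=1$.

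Let $h$ be a regular function on a smooth variety or quotient stack $Y$. Let $Z$ be a closed subset such that $h$ vanishes on $Z\cap\operatorname{Crit}h$. Put
\[
\langle Z\rangle=q^{-\dim Y/2}\,[H_c(Z,\phi_h)].
\]
Here $\phi_h$ is the complex of vanishing cycles, normalized by $\phi_0=\bQ$, and the automorphism is the semisimple part of the monodromy. This class is positive, and it is zero if $Z$ misses $\operatorname{Crit}h$. By A'Campo's theorem \cite{AC}, the monodromy has supertrace $1$ on the stalk of $\phi_h$ at each critical point. So if $Y$ is a variety, then
\begin{equation}\label{eq:acampo}
\epsilon\langle Z\rangle=\chi(Z\cap\operatorname{Crit}h).
\end{equation}

Let $Q'$ be a quiver containing $Q$ as a full subquiver, with matrix $B'$ and a polynomial potential $W'$. Let $\mathcal S_d$ be the stack of $d$-dimensional representations of $Q'$ which are nilpotent on $Q$, inside the stack of all representations. Assume that $h=\Tr W'$ vanishes at its critical points in $\mathcal S_d$. Multiply series over $R$ by the rule
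\[
y^d*y^e=q^{\,d\cdot B'e/2}\,y^{d+e}.
\]
Put $\bfZ=\sum_d\langle\mathcal S_d\rangle y^d$. Given a slope function $(\xi\cdot d)/(\kappa\cdot d)$, with $\xi$ real and all $\kappa_i>0$, define $\bfZ_\nu$ in the same way from the semistable representations of slope $\nu$. Taking classes in Theorems B and A of \cite{DM} gives the following.

\begin{theorem}[\cite{DM}]\label{thm:DM}
\begin{enumerate}
\item The series $\bfZ$ is the $*$-product of the $\bfZ_\nu$ in decreasing order of slopes.
\item If $d\cdot B'e=0$ for all $d,e$ of slope $\nu$, then
\[
\bfZ_\nu=\prod_{w\in\Omega}\ \prod_{j\ge0}\psi_w(q^{-j-1/2}w).
\]
Here $\Omega$ is a multiset of monomials $[\zeta]z^iy^d$, with $d\neq0$ of slope $\nu$ and finitely many for each $d$. Each $\psi_w(t)$ is $1+t$ or $(1-t)^{-1}$.
\end{enumerate}
\end{theorem}

\section{Leading exponents}

Fix $\theta\in\bR^n$, a finite vector $g$ and a general $f\in U_g$. Write $M=M_f$, $T=T_\theta(M)$ and $\ell=\ell_\theta(g)$. Let $\rep_d^\theta$ be the variety of $\theta$-semistable modules of dimension vector $d$. It carries the action of the base change group $G_d$ and the tautological bundles $\mathcal N_i$.

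\begin{lemma}\label{lem:complex}
There is a morphism $\partial\colon\cE^0\to\cE^1$ of equivariant vector bundles on $\rep_d^\theta$ with the following properties. The fibre of $\cE^0$ at $N$ is $C^0(T,N)$, the kernel of $\partial$ on this fibre is $\Hom(T,N)$, and
\[
[\cE^1]-[\cE^0]=\sum_i\ell_i[\mathcal N_i]
\]
in equivariant $K$-theory. In particular,
\begin{equation}\label{eq:lower}
\hom(M^\theta,N)\geq-\ell\cdot N\qquad\text{for all }N\in\cW_\theta.
\end{equation}
\end{lemma}

\begin{proof}
Each functor $C^k(-,T)$ is a sum of functors $N\mapsto N_i^*$. By Yoneda's lemma, $C(-,T)=\Hom(-,J^\bullet)$ for a complex of injectives $(J^\bullet,\delta)$ with $\ker\delta^0=T$. Extend $T\subset I^-$ to $u^0\colon J^0\to I^-$. Then $fu^0$ kills $T$, so $fu^0=u^1\delta^0$ for some $u^1\colon J^1\to I^+$. We get a complex
\[
D\colon\quad J^0\longrightarrow J^1\oplus I^-\longrightarrow J^2\oplus I^+\longrightarrow J^3
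\]
with maps $j\mapsto(\delta j,u^0j)$, $(a,b)\mapsto(\delta a,u^1a-fb)$ and $(a,b)\mapsto\delta a$.

We claim that $\Hom(N,D)$ is exact at its first two terms when $N\in\cW_\theta$. The first map of $D$ is injective, which settles the first term. Let $(a,b)\colon N\to J^1\oplus I^-$ be a cocycle. Then $a$ defines an extension $0\to T\to E\to N\to0$, and its pullback to $E$ is a coboundary. So the image of $a$ lies in $\delta J^0$. Hence $(a,b)$ takes values in
\[
K=\{(\delta j,\,u^0j+m): j\in J^0,\ m\in M\}.
\]
Now $K/J^0\cong M/T$ and $\Hom(N,M/T)=0$. So $(a,b)$ factors through $J^0$, as claimed.

Dualizing gives a complex of equivariant bundles with fibres
\[
C^0(T,N)\to\Hom(N,J^2\oplus I^+)^*\to\Hom(N,J^1\oplus I^-)^*\to\Hom(N,J^0)^*\to0,
\]
which is exact at the last two terms. Let $\cE^0$ be the first term and $\cE^1$ the kernel of the second map. This kernel is a bundle, by exactness. Finally, $J^0\cong J^3$, and $I_i$ has multiplicity $(B\,\dimv T)_i$ in $[J^2]-[J^1]$. This gives the class.
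\end{proof}

As $f$ moves in a direction $h\in U_g$, the module $T$ deforms to first order. Let $\kappa(h)\in\Ext^1(T,T)$ be the class of this deformation.

\begin{lemma}\label{lem:KS}
Let $\pi\colon T\to N$ be a surjection with $N\in\cW_\theta$. Then the map $\pi_*\kappa\colon U_g\to\Ext^1(T,N)$ is surjective, and
\[
\ell\cdot N=\ext^1(T,N)-\hom(T,N).
\]
\end{lemma}

\begin{proof}
The kernel $L$ of $\pi$ maximizes $\theta$. So for $X\in\{L,T,N\}$ we have $\Hom(X,M/T)=0$, and $f$ induces an injection
\[
\bar f_X\colon\Hom(X,I^-/T)\to\Hom(X,I^+).
\]
The derivative $\dot T\in\Hom(T,I^-/T)$ of the submodule $T$ in the direction $h$ satisfies $\bar f_T(\dot T)=-h|_T$. Since $I^+$ is injective, $h|_T$ is arbitrary. Hence $\bar f_T$ is bijective and $\dot T$ takes all values.

Every map $L\to I^+$ extends to $T$. It follows that $\bar f_L$ is bijective and that $\Hom(T,I^-/T)\to\Hom(L,I^-/T)$ is surjective. Taking kernels of the restriction maps, we see that $\bar f_N$ is bijective too.

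Now $\Ext^1(X,T)$ is the cokernel of $\Hom(X,I^-)\to\Hom(X,I^-/T)$. We conclude that $\kappa$ is surjective, that $\Ext^1(T,T)\to\Ext^1(L,T)$ is surjective, and that
\[
g\cdot N=\ext^1(N,T)-\hom(N,T).
\]
By duality, the second statement says that $H^2C(T,L)\to H^2C(T,T)$ is injective. The long exact sequence of $C(T,-)$ then shows that $\pi_*$ is surjective on $\Ext^1$. Finally, the Euler characteristic of $C(N,T)$ is
\[
\hom(N,T)-\ext^1(N,T)+\ext^1(T,N)-\hom(T,N)=\dimv N\cdot B\,\dimv T.
\]
Adding the last two equalities gives the formula.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $g'$ be finite, let $f'\in U_{g'}$ be general and let $M'=M_{f'}$. If $\ell_\theta(g')=\ell_\theta(g)$, then $\dimv M'^\theta=\dimv M^\theta$.
\end{lemma}

\begin{proof}
Put $d=\dimv M^\theta$. By symmetry, it suffices to show that $M'^\theta$ has a quotient of dimension vector $d$. We may assume $d\neq0$.

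Let $\pi\colon T\to M^\theta$ be the projection, and let $\kappa^\theta(h)\in\Ext^1(M^\theta,M^\theta)$ be the deformation of $M^\theta$ in the direction $h$. Since $\pi$ deforms with $f$, we have $\pi^*\kappa^\theta=\pi_*\kappa$. By Lemma~\ref{lem:KS},
\[
\operatorname{rank}\kappa^\theta\geq\ext^1(T,M^\theta)=\ell\cdot d+\hom(M^\theta,M^\theta).
\]
The orbit of $M^\theta$ has dimension $\dim G_d-\hom(M^\theta,M^\theta)$. Hence the orbits of the modules $M_f^\theta$, for general $f$, sweep out an irreducible set whose closure $Y\subset\rep_d^\theta$ satisfies $\dim Y\geq\dim G_d+\ell\cdot d$.

Let $\partial'\colon\cE'^0\to\cE'^1$ be given by Lemma~\ref{lem:complex} for $f'$ and $T'=T_\theta(M')$. Consider triples $(N,s,s')$ with $N\in Y$ and $(s,s')\in\cE^0_N\oplus\cE'^0_N$, such that no proper subobject of $N$ in $\cW_\theta$ contains the images of $s$ and $s'$. They have a projective quotient $\cG$ by the free action of $G_d$, as in \cite{ER}. Indeed, replace $\theta$ by an integral vector with the same signs on all $0\le e\le d$. View a triple as a module of dimension vector $(1,d)$ over a one-point extension of $\Lambda/\mathfrak m^p$. Our condition is then both stability and semistability for the parameter
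\[
(r,e)\mapsto(|d|+1)\,\theta\cdot e-|e|+r|d|,
\]
and \cite{King} applies. The variety $\cG$ is irreducible, and
\[
\dim\cG\geq\rho:=\ell\cdot d+\operatorname{rank}\cE^0+\operatorname{rank}\cE'^0.
\]

The bundles $\mathcal V=\cE^1\oplus\cE'^0$ and $\mathcal V'=\cE^0\oplus\cE'^1$ descend to $\cG$. By Lemma~\ref{lem:complex} and the hypothesis, they have rank $\rho$ and the same class in $K$-theory. They have the sections $\sigma=(\partial s,s')$ and $\sigma'=(s,\partial's')$.

At a zero of $\sigma$, we have $s'=0$, and $s$ is a homomorphism $M^\theta\to N$. It is surjective by the condition on triples, hence bijective. So $\sigma$ has exactly one zero. This forces $\dim\cG=\rho$ and $\deg c_\rho(\mathcal V)>0$ \cite[Proposition 14.1]{Ful}. Therefore $c_\rho(\mathcal V')\neq0$, and $\sigma'$ has a zero. At that point, $s'$ is a surjection $M'^\theta\to N$.
\end{proof}

\begin{theorem}\label{thm:injective}
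For every $\theta\in\bR^n$, the map $\ell_\theta$ is injective on finite vectors.
\end{theorem}

\begin{proof}
Suppose $\ell_\theta(g)=\ell_\theta(g')$, and put $\theta_t=\theta-t\one$ for $t\ge0$. The submodule $T_{\theta_t}$ is a decreasing, left-continuous step function of $t$. Its right limit is $T^\circ_{\theta_t}$, and it is zero for large $t$. So the jump of $\ell_{\theta_t}(g)$ at $t$ is $-B\,\dimv M^{\theta_t}$. By Lemma~\ref{lem:compare}, the equality $\ell_{\theta_t}(g)=\ell_{\theta_t}(g')$ survives each of the finitely many jumps. For large $t$, it reads $g=g'$.
\end{proof}

\section{Central factors}

Let $v\in\bR^n$ have $\bQ$-linearly independent entries. Order the Laurent monomials $x^m$ by $v\cdot m$, and define $\theta$ by $\theta\cdot e=v\cdot Be$. Then $\theta\cdot e=0$ if and only if $e$ is central. Let $M=M_f$ be a general kernel. The part of $F_g$ of highest $\theta$-degree is $y^{\dimv T^\circ_\theta}F_g^\theta$, where
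\begin{equation}\label{eq:face}
F_g^\theta=\sum_{Be=0}\chi(\Gr_e(M^\theta))\,y^e=1+\dots+y^{\dimv M^\theta}.
\end{equation}
Consequently,
\begin{equation}\label{eq:lead}
X_g=y^{\dimv T^\circ_\theta}F_g^\theta(y)\,x^{\ell_\theta(g)}+\text{lower terms}.
\end{equation}
If $F^\theta_g(y)=0$ in $\Bbbk$, then Theorem~\ref{thm:injective} alone says nothing about $X_g$. This section deals with that problem.

A \emph{wall point of direction $\beta$} is a point $\xi\in\bR^n$ with $\xi^\perp\cap\bZ^n=\bZ\beta$, where $\beta\in\bN^n$ is primitive. We shall use the following remark twice.
\begin{itemize}
\item[($*$)] If $\xi$ has $\bQ$-linearly independent entries and $m\in\bZ^n$, then the line $\xi+\bR m$ meets the hyperplanes $d^\perp$, for $0\neq d\in\bN^n$, only at wall points.
\end{itemize}
Indeed, if a point of the line is orthogonal to $d$ and to $d'\in\bZ^n$, then $m\cdot d\ne0$, and $\xi$ is orthogonal to $(m\cdot d')d-(m\cdot d)d'$. So this integral vector is zero.

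\begin{definition}
A finite vector $g$ is \emph{steady} if, for each wall point $\xi$ of central direction, the stable quotients of the modules $M_f^\xi$, for general $f$, fall into finitely many isomorphism classes.
\end{definition}

\begin{lemma}\label{lem:steady}
Rigid vectors are steady. If $(Q,W)$ is Jacobi-finite, every vector is steady.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, let $I=\bigoplus I_i$ be the general kernel for $g=-\one$, and let $S$ be $\xi$-stable. As $\dimv S$ is central, $\ell_\xi(-\one)\cdot S=-|S|$. By \eqref{eq:lower}, $S$ is a quotient of $I^\xi$. So $\cW_\xi$ has finitely many simple objects.
\end{proof}

\begin{theorem}\label{thm:factor}
Let $g$ be steady. Then $F_g=c_g\widetilde F_g$ in $\bZ[y_1,\dots,y_n]$, where:
\begin{enumerate}
\item $c_g$ is a product of complex binomials $1+\zeta y^d$, with $\zeta$ a root of unity, $d\in\bN^n$ central and $g\cdot d<0$;
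\item $c_g=F_g^\theta$ for every $v$ as above.
\end{enumerate}
\end{theorem}

The proof takes the rest of the section. Fix a finite vector $g$, write $|M|$ for the dimension of a general kernel, and fix $p>(|M|+1)^2$. \emph{All series are taken modulo terms $y^d$ with $|d|>p$.} A \emph{chamber} is a component of the complement of the hyperplanes $d^\perp$ with $d\in\bN^n$ and $0<|d|\le p$. The \emph{positive chamber} is the one containing $\one$.

\subsection{Framed representations}
Add a vertex $\infty$ to $Q$. Add an arrow $s_\alpha\colon i\to\infty$ for each summand $I_i$ of $I^-$, and an arrow $\lambda_\eta\colon\infty\to j$ for each summand $I_j$ of $I^+$. A morphism $I_i\to I_j$ is given by a combination of paths from $j$ to $i$ of length less than $p$. So $U_g$ is a quotient of the vector space $V$ of matrices $(f_{\alpha\eta})$ of such combinations. Take a general element of $V$, with image $f$, and put
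\[
W'=W_{\le p}+\sum_{\alpha,\eta}s_\alpha f_{\alpha\eta}\lambda_\eta ,
\]
where $W_{\le p}$ consists of the terms of $W$ of length at most $p$. A nilpotent representation of $Q$ of dimension at most $p$ is a module exactly when it is critical for $\Tr W_{\le p}$.

On representations nilpotent on $Q$, we have $\Tr W_{\le p}=0$. The other part of $\Tr W'$ is linear in $\lambda$, so it vanishes at critical points. Thus Section~\ref{ss:DT} applies.

We write $(r,d)$ for a dimension vector with entry $r$ at $\infty$. For $\xi$ in a chamber, use the slope $\xi\cdot d/(Kr+|d|)$ with $K$ very large. A representation of dimension $(1,e)$ is then semistable, and in fact stable, if and only if its nonzero subrepresentations supported on $Q$ have $\xi<0$ and its nonzero quotients supported on $Q$ have $\xi>0$. These representations have a smooth moduli variety. Let $\bfA_\xi(e)$ be the class $\langle Z\rangle$ of the locus $Z$ of those which are nilpotent on $Q$. Put $\bfA_\xi=\sum\bfA_\xi(e)y^e$. This series is positive and depends only on the chamber.

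\begin{lemma}\label{lem:positive}
In the positive chamber, $\epsilon(\bfA_\xi)=F_g$, and $\bfA_\xi(e)=0$ for $|e|>|M|$.
\end{lemma}

\begin{proof}
Write a point of $Z$ as $(N,s,\lambda)$. Stability means that no nonzero subrepresentation of $N$ is killed by all the $s_\alpha$. We first show that $\lambda=0$ at critical points.

Consider the closed set of pairs in $V\times Z$ whose second entry is critical for the potential defined by the first. The function $\Tr W'$ vanishes on it. Stratify this set by smooth subvarieties. Since our point of $V$ is general, every stratum is smooth over $V$ at each point above it. So each $h\in V$ lifts to a tangent vector of the stratum at $(N,s,\lambda)$. Differentiating $\Tr W'$ along this vector, and using criticality, we get $\sum s_\alpha h_{\alpha\eta}\lambda_\eta=0$. Hence $s_\alpha u\lambda_\eta=0$ for all paths $u$ of length less than $p$, and so for all paths, by nilpotency. The subrepresentation of $N$ generated by $\lambda$ is therefore killed by $s$, and $\lambda=0$.

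The critical equations now say that $N$ is a module and that the morphism $s\colon N\to I^-$ satisfies $fs=0$. Stability says that $s$ is injective. So $\Gr_e(M_f)$ maps bijectively onto the critical points in $Z$. Apply \eqref{eq:acampo}.
\end{proof}

\subsection{Crossing a wall}
Let $\xi$ be a wall point of direction $\beta$. Let $\bfE_\xi$ be the series of $\xi$-semistable nilpotent representations of $(Q,W_{\le p})$, of slope $0$. Theorem~\ref{thm:DM}(2) applies to it, with a multiset $\Omega_\xi$ whose elements we take of degree at most $p$. For $w\in\Omega_\xi$, let $k_w\beta$ be the exponent of $y$ in $w$. For $a\in\bN$, put
\begin{equation}\label{eq:f}
\bff_\xi^{(a)}=\prod_{w\in\Omega_\xi}\ \prod_{j=0}^{ak_w-1}\psi_w\bigl(q^{(ak_w-1)/2-j}\,w\bigr).
\end{equation}
This series is positive and has constant term $1$. From now on, products without a $*$ are commutative.

\begin{lemma}\label{lem:cross}
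Let $\xi^+$ and $\xi^-$ be points of chambers close to $\xi$, with $\pm\xi^\pm\cdot\beta>0$. Let $e\in\bN^n$, $m=g+Be$ and $a=|m\cdot\beta|$. Restrict all series $\bfA$ to exponents in $e+\bZ\beta$. Then
\[
\bfA_{\xi^+}=\bff_\xi^{(a)}\bfA_{\xi^-}\ \text{ if }m\cdot\beta\le0,\qquad
\bfA_{\xi^-}=\bff_\xi^{(a)}\bfA_{\xi^+}\ \text{ if }m\cdot\beta\ge0.
\]
If $\beta$ is central, then $\bfE_\xi$, and hence $\bff_\xi^{(a)}$, depends only on $\beta$.
\end{lemma}

\begin{proof}
Let $\bfZ^0$ and $\bfZ^1$ be the parts of $\bfZ$ of dimension $0$ and $1$ at $\infty$. Theorem~\ref{thm:DM}(1) gives
\[
\bfZ^0=\bfT*\bfE_\xi*\bfF,
\]
where the nonconstant terms of $\bfT$ have $\xi>0$ and those of $\bfF$ have $\xi<0$. Such a factorization according to the sign of a linear form is unique. So the positive and negative slopes contribute $\bfT*\bfE_\xi$ and $\bfF$ for $\xi^+$, and they contribute $\bfT$ and $\bfE_\xi*\bfF$ for $\xi^-$.

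Since $K$ is large, the slopes of the vectors $(1,e)$ lie between the negative and the positive slopes of the vectors $(0,d)$. Reading $y^e$ as $y^{(1,e)}$ in the series $\bfA$, we find that, up to the class of the classifying stack of $\bC^*$,
\[
\bfZ^1=\bfT*\bfE_\xi*\bfA_{\xi^+}*\bfF=\bfT*\bfA_{\xi^-}*\bfE_\xi*\bfF.
\]
Thus $\bfE_\xi*\bfA_{\xi^+}=\bfA_{\xi^-}*\bfE_\xi$. Now $(0,d)\cdot B'(1,e)=d\cdot m$, and for $d\in\bN\beta$ this number does not change along $e+\bZ\beta$. On this coset, we therefore have
\[
\bfE_\xi|_{y^d\mapsto q^{m\cdot d/2}y^d}\cdot\bfA_{\xi^+}=\bfE_\xi|_{y^d\mapsto q^{-m\cdot d/2}y^d}\cdot\bfA_{\xi^-}.
\]
By Theorem~\ref{thm:DM}(2), the ratio of the two substituted series telescopes to $\bff_\xi^{(a)}$ or its inverse, as stated.

Suppose that $\beta$ is central. If $d+d'$ is central, then $d\cdot Bd'=0$. So no commutator contains a central monomial. The $*$-logarithms of $\bfT$ and $\bfF$ have no exponent in $\bN\beta$. By the Baker--Campbell--Hausdorff formula over $R\otimes\bQ$, the series $\log\bfE_\xi$ is the part of $\log\bfZ^0$ with exponents in $\bN\beta$. This does not depend on $\xi$.
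\end{proof}

For a primitive central $\gamma\in\bN^n$, we may thus write $\Omega_\gamma$ and $\bff_\gamma^{(a)}$. Let $\Gamma$ be the set of these $\gamma$ with $|\gamma|\le p$ and $a_\gamma:=-g\cdot\gamma>0$. For $\xi$ in a chamber, put
\[
\bfC_\xi=\prod_{\gamma\in\Gamma,\ \xi\cdot\gamma>0}\bff_\gamma^{(a_\gamma)},\qquad \widetilde\bfA_\xi=\bfA_\xi/\bfC_\xi .
\]

\begin{proposition}\label{prop:positive}
The series $\widetilde\bfA_\xi$ is positive in every chamber.
\end{proposition}

\begin{proof}
For $\gamma\in\Gamma$, we have $(g+Be)\cdot\gamma=-a_\gamma$ for all $e$. By Lemma~\ref{lem:cross}, $\widetilde\bfA_\xi$ does not change across a wall of direction $\gamma$.

Across any other wall, $\bfC_\xi$ does not change. Moreover, $\bfC_\xi$ has only central exponents, and $g+Be$ is unaffected when a central vector is added to $e$. So the formulas of Lemma~\ref{lem:cross} hold for $\widetilde\bfA$ across such a wall.

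We prove that $\widetilde\bfA_\xi(e)$ is positive in all chambers by induction on $|e|$. Choose $\xi$ in the given chamber with $\bQ$-linearly independent entries. Put $m=g+Be$, and travel along the ray $\xi+tm$, $t\geq0$. By ($*$), we cross finitely many walls, each at a wall point.

Let $\xi'$ and $\xi''$ lie just before and just after a crossing of direction $\beta\notin\Gamma$. Then $\xi''\cdot\beta$ has the sign of $m\cdot\beta$. In both cases of Lemma~\ref{lem:cross}, we get
\[
\widetilde\bfA_{\xi'}(e)=\widetilde\bfA_{\xi''}(e)+\sum_{k\geq1}u_k\,\widetilde\bfA_{\xi''}(e-k\beta),
\]
where the $u_k$ are coefficients of a series \eqref{eq:f}. By induction, the sum is positive.

It thus suffices to treat large $t$. There, $(\xi+tm)\cdot\gamma<0$ for all $\gamma\in\Gamma$. So $\bfC=1$ and $\widetilde\bfA=\bfA$, which is positive.
\end{proof}

\begin{corollary}\label{cor:divide}
For $\gamma\in\Gamma$, put $D_\gamma=\sum_{w\in\Omega_\gamma}k_w^2|\gamma|$. Then $\psi_w(t)=1+t$ for all $w\in\Omega_\gamma$, and $\sum_\gamma a_\gamma D_\gamma\le|M|$. Moreover, $F_g$ is divisible in $\bC[y]$ by a polynomial $c$ of degree $\sum_\gamma a_\gamma D_\gamma$ which has the form described in Theorem~\ref{thm:factor}(1) and does not depend on $v$.
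\end{corollary}

\begin{proof}
In the positive chamber, $\bfA=\bfC\widetilde\bfA$. Both factors are positive with constant term $1$. By Lemma~\ref{lem:positive}, neither has a term of degree in the interval $(|M|,p]$.

In particular, every $w\in\Omega_\gamma$ has degree at most $|M|$. Suppose that one of the factors \eqref{eq:f} of $\bfC$ is a geometric series, or that $\sum a_\gamma D_\gamma>|M|$. Multiplying terms one at a time would then produce a term of $\bfC$ of degree in $(|M|,2|M|]$. This is impossible.

So $\bfC$ is a product of binomials, and $c=\epsilon(\bfC)$ has the stated form and degree. The polynomial $c\,\epsilon(\widetilde\bfA)$ has degree at most $2|M|\le p$. Its congruence with $F_g$ is therefore an equality.
\end{proof}

\subsection{The degree of the central factor}
We now assume that $g$ is steady.

\begin{lemma}\label{lem:degree}
Let $\xi$ be a wall point of central direction $\gamma$, and let $M$ be a general kernel. If $M^\xi\neq0$, then $\gamma\in\Gamma$ and $|M^\xi|=a_\gamma D_\gamma$.
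\end{lemma}

\begin{proof}
For $N\in\cW_\xi$, we have $\ell_\xi(g)\cdot N=g\cdot N$. Write $T=T_\xi(M_f)$. Since $g$ is steady, we may shrink the open set of general $f$ so that $\hom(T,S)$ is constant for each of the finitely many stable quotients $S$. Every surjection $\pi\colon T\to S$ then deforms with $f$, the target $S$ being fixed. Hence $\pi_*\kappa=0$. By Lemma~\ref{lem:KS}, $\Ext^1(T,S)=0$ and
\begin{equation}\label{eq:top}
\hom(M^\xi,S)=-g\cdot S.
\end{equation}
As $M^\xi$ has a stable quotient, $g\cdot\gamma<0$. Also $|\gamma|\le|M|$, so $\gamma\in\Gamma$.

By \eqref{eq:lower}, every stable module is now a quotient of $M^\xi$, so \eqref{eq:top} holds for all of them. Left exactness gives $\hom(M^\xi,N)\le-g\cdot N$ for all $N\in\cW_\xi$, and \eqref{eq:lower} gives the reverse inequality. Thus $\Hom(M^\xi,-)$ is exact, and $M^\xi$ is a projective generator of $\cW_\xi$.

The exact functor which sends $N\in\cW_\xi$ to its underlying vector space is therefore represented by a projective object $P$. If $S$ is stable of dimension vector $k\gamma$, its projective cover occurs $k|\gamma|$ times in $P$ and $ka_\gamma$ times in $M^\xi$. Hence
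\[
a_\gamma|P|=|\gamma|\,|M^\xi|,\qquad\text{and in particular }|P|\le p.
\]

Now frame $Q$ by one arrow $\infty\to i$ for each $i$, with potential $W_{\le p}$. Lemma~\ref{lem:cross} applies to this framing, with $\one$ in place of $g$ and with the same series $\bfE_\xi$. Consider the coset $\bZ\gamma$. There $\bfA_{\xi^+}=1$, because a nonzero $N$ of dimension vector in $\bN\gamma$ is itself a destabilizing subrepresentation. So $\bfA_{\xi^-}=\bff_\gamma^{(|\gamma|)}$ on this coset.

The critical points for $\xi^-$ are the objects $N\in\cW_\xi$ equipped with a vector which lies in no proper subobject. These are the quotients of $P$ in $\cW_\xi$. There is exactly one of dimension $|P|$, and there is none of larger dimension. By \eqref{eq:acampo}, $\epsilon(\bff_\gamma^{(|\gamma|)})$ has degree $|P|$.

On the other hand, Corollary~\ref{cor:divide} shows that it is a product of binomials of total degree $|\gamma|D_\gamma\le|M|^2\le p$. Hence $|P|=|\gamma|D_\gamma$, and $|M^\xi|=a_\gamma D_\gamma$.
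\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $c$ be as in Corollary~\ref{cor:divide}. It is homogeneous of $\theta$-degree $0$ and has constant term $1$. Since it divides $F_g$, it divides $F_g^\theta$.

Choose $t>0$ small. Then choose $\theta'$ very close to $\theta$, with $\bQ$-linearly independent entries. Let $\xi$ run along the segment from $\theta'+t\one$ to $\theta'-t\one$. The submodule $T_\xi$ decreases from $T_\theta$ to $T^\circ_\theta$, and it always maximizes $\theta$. So its jumps $M^\xi$ have central dimension vectors. By ($*$), they occur at wall points, and each direction occurs at most once. Lemma~\ref{lem:degree} gives
\[
|M^\theta|=\sum_\xi|M^\xi|\le\sum_{\gamma\in\Gamma}a_\gamma D_\gamma=\deg c.
\]
By \eqref{eq:face}, $F_g^\theta$ has degree $|M^\theta|$ and constant term $1$. Therefore $c=F^\theta_g$. In particular, $c$ has integer coefficients. Since its constant term is $1$, so does $F_g/c$.
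\end{proof}

\section{Linear independence with arbitrary coefficients}

For steady $g$, define the \emph{reduced character} $\widetilde X_g=x^g\widetilde F_g(\hat y)$. Since $\hat y^d=y^d$ for central $d$, we have
\[
X_g=c_g(y)\,\widetilde X_g,\qquad c_g(y)\in\Bbbk .
\]

\begin{theorem}\label{thm:main}
Let $(Q,W)$ be a quiver with potential, and let $\Bbbk$ be a nonzero commutative ring with units $y_1,\dots,y_n$.
\begin{enumerate}
\item The reduced characters $\widetilde X_g$, for $g$ steady, are linearly independent over $\Bbbk$.
\item For $g$ steady, $X_g=0$ if and only if $c_g(y)=0$.
\item If $\Bbbk$ is a domain, the characters $X_g$, indexed by the steady $g$ with $X_g\ne0$, are linearly independent over $\Bbbk$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $v$ and $\theta$ as in the previous section. By Theorem~\ref{thm:factor}, the part of $\widetilde F_g$ of highest $\theta$-degree is the single monomial $y^{\dimv T_\theta^\circ}$. So the leading term of $\widetilde X_g$ is a unit times $x^{\ell_\theta(g)}$. These exponents are pairwise distinct by Theorem~\ref{thm:injective}. In a nontrivial linear combination, the largest of them cannot cancel. This proves (1), and (2) and (3) follow.
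\end{proof}

With Lemma~\ref{lem:steady}, we obtain the results announced in the introduction.

\begin{corollary}\label{cor:finite}
If $(Q,W)$ is Jacobi-finite, its nonzero generic characters are pairwise distinct and linearly independent over any domain $\Bbbk$. In particular, this holds without coefficients, and over $\bZ\bP$ for every semifield $\bP$.
\end{corollary}

\begin{corollary}\label{cor:rigid}
For any quiver with potential, the nonzero characters $X_g$ with $g$ rigid are pairwise distinct and linearly independent over any domain $\Bbbk$.
\end{corollary}

Cluster monomials are nonzero. By Section~\ref{ss:generic}, Corollary~\ref{cor:rigid} therefore includes their linear independence in every skew-symmetric cluster algebra.

For Jacobi-infinite potentials, a further case is within reach. Call a central vector $0\neq d\in\bN^n$ a \emph{non-negative grading} if every cluster variable has non-negative degree when $\deg x_i=d_i$.

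\begin{corollary}\label{cor:grading}
Let $Q$ have no loops, $2$-cycles or isolated vertices, and let $W$ be non-degenerate. If there is no non-negative grading, then all the $X_g$, for $g$ finite, are linearly independent over any nonzero commutative ring $\Bbbk$.
\end{corollary}

\begin{proof}
Fix $v$ and $\theta$, and first take the $y_i$ to be indeterminates. We claim that, in every cluster, the leading coefficients are monomials in $y$ and the leading exponents form a basis of $\bZ^n$. This is true for the initial cluster. Suppose it is true for some cluster. No column of its exchange matrix is zero, so the two terms of an exchange relation have different leading exponents. The claim then follows for the mutated cluster.

By \eqref{eq:face} and \eqref{eq:lead}, we deduce that $M^\theta=0$ for every cluster variable $X_g$. Hence \eqref{eq:lower} gives $g\cdot N\geq0$ for all $N\in\cW_\theta$. The left side is the degree of $X_g$ for the central vector $\dimv N$. By hypothesis, $\cW_\theta$ must be zero. So $F_g^\theta=1$ for all finite $g$, and we conclude by \eqref{eq:lead} and Theorem~\ref{thm:injective}.
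\end{proof}

To finish, we check that the factor $c_g$ really occurs.

\begin{example}\label{ex:markov}
Take the Markov quiver, with arrows $a_1,a_2\colon1\to2$, $b_1,b_2\colon2\to3$ and $c_1,c_2\colon3\to1$. The potential
\[
W=c_1b_1a_1+c_2b_2a_2-c_1b_2a_1c_2b_1a_2
\]
is non-degenerate and Jacobi-finite \cite{Lab}. The central vectors are the multiples of $\one$. So $\theta\cdot\one=0$, and no entry of $\theta$ is zero. After a rotation, we may assume $\theta_3<0<\theta_1$.

Consider the module of dimension vector $\one$ on which $a_1$ and $b_2$ act by $1$ and the other arrows act by $0$. It is $\theta$-stable. By \eqref{eq:lower}, $M^\theta\neq0$ whenever $g_1+g_2+g_3<0$. For these $g$, the factor $c_g$ is a nonconstant polynomial in $y_1y_2y_3$, whose roots are roots of unity. If $\Bbbk=\bC$ and $y_1y_2y_3$ is one of these roots, then $X_g=0$.
\end{example}

\end{document}
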